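# Irreducibility of generalized conformal modules with an arbitrary simple fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhao attach to an $\mathfrak o(n,\mathbb C)$-module $M$ and a scalar $b$ an $\mathfrak o(n+2,\mathbb C)$-module $\widehat M_b$. They give a sufficient condition for its irreducibility when $M$ is finite-dimensional. We give a necessary and sufficient condition for every simple module $M$, of any dimension and not necessarily a weight module. The condition compares the multiplicity of $n/2-b$ with the length of a longest increasing subsequence, in a word of length $n$ attached to the annihilator of $M$.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$ and $n=2m+\epsilon\ge 3$ with $\epsilon\in\{0,1\}$. Put $\mathfrak k=\mathfrak o(n,\mathbb C)$, $\mathfrak g=\mathfrak o(n+2,\mathbb C)$ and $\mathcal A=\mathbb C[x_1,\dots,x_n]=\bigoplus_j\mathcal A_j$. We use orthonormal coordinates, so $\mathfrak k$ is spanned by $F_{ij}=E_{ij}-E_{ji}$, and we put $\eta=\frac12\sum x_i^2$.

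For a $\mathfrak k$-module $M$ and $b\in\mathbb C$, the *generalized conformal module* of [XZ] is $\widehat M_b=\mathcal A\otimes M$. The algebra $\mathfrak g$ acts on it by the operators
$$
\partial_i,\qquad x_i\partial_j-x_j\partial_i+F_{ij},\qquad D=\sum_jx_j\partial_j+b,\qquad J_i=x_iD-\eta\,\partial_i+\sum_jx_jF_{ij},\tag{1}
$$
where $F_{ij}$ acts on $M$. It can be irreducible only if $M$ is simple. For simple $M$, its irreducibility is equivalent to that of the generalized Verma module induced from $M$ (Lemma 2).

### Previous results

* The main theorem of Xu and Zhao [XZ] concerns finite-dimensional $M$. For nontrivial $M$, it proves irreducibility when $b$ avoids two arithmetic progressions.
* For finite-dimensional $M$ the exact answer is known. It follows from Jantzen's criterion [Ja] and is made explicit by Penedones–Trevisani–Yamazaki [PTY] and Bai–Xiao [BX]. Xiao and Zhang [XiZ] treat finite-dimensional inducing modules for all parabolic subalgebras of classical Lie algebras.
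* For infinite-dimensional inducing modules, McDowell [Mc] treats nondegenerate Whittaker modules. Khomenko and Mazorchuk [KM] treat all simple modules with minimal annihilator.
* Mazorchuk and Stroppel [MS] allow arbitrary simple modules when the Levi subalgebra has type $A$, and reduce the question to Kazhdan–Lusztig combinatorics. In our setting this concerns only $n=3,4,6$.

### The new result

For $\nu\in\mathbb C^m$, let $\Delta(\nu)$ and $L(\nu)$ be the Verma module and the simple $\mathfrak k$-module of highest weight $\nu-\rho$, where $\rho_i=n/2-i$. By Duflo's theorem [Du], every simple $\mathfrak k$-module has the same annihilator in $U(\mathfrak k)$ as some $L(\nu)$. Attach to $\nu$ the word of length $n$
$$
w=(\nu_1,\dots,\nu_m,\ [0],\ -\nu_m,\dots,-\nu_1),
$$
where the middle $0$ is present only for odd $n$.

Each coset of $\mathbb Z$ in $\mathbb C$ is totally ordered by real parts. For a subset $\Gamma$ of such a coset, let $\ell(\Gamma)$ be the largest length of a weakly increasing subsequence of $w$ with all entries in $\Gamma$. If $w$ has no entry in $\Gamma$, then $\ell(\Gamma)=0$.

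**Theorem 1.** *Let $M$ be any simple $\mathfrak o(n,\mathbb C)$-module, and choose any $\nu$ with $\operatorname{Ann}M=\operatorname{Ann}L(\nu)$. Put $t=n/2-b$, and let $k$ be the number of entries of $w$ equal to $t$.*

*(a) If $2t\notin\mathbb N$, then $\widehat M_b$ is irreducible if and only if $\ell(t-\mathbb N)=k$. When it is reducible, the lowest degree in which it differs from its unique irreducible submodule is the least $d$ with $\ell(\{t-d,\dots,t\})>k$.*

*(b) If $2t\in\mathbb N$, then $\widehat M_b$ is irreducible if and only if $\ell(t+\mathbb Z)=k$ and $k\equiv n\pmod 2$.*

*The same conditions characterize the irreducibility of the generalized Verma module induced from $(M,b)$.*

This decides the irreducibility of every generalized conformal module, with no restriction on $n$, on the central character, or on the annihilator. To my knowledge, no explicit criterion covering all primitive ideals of $U(\mathfrak o(n))$ was known. The principle that only the annihilator matters already appears in [KM, MS] for the cases treated there. Neither the statement nor the proof of Theorem 1 uses Kazhdan–Lusztig polynomials.

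### Method and credits

Sections 2 and 3 turn irreducibility into linear equations on the character of $L(\nu)$. This follows Jantzen's determinant method [Ja]; see also [GK]. The equations are written in the tensor model of the Grothendieck group used in [BW, ES].

The main work, in Sections 4–6, is to solve these equations without knowing the character. Sufficiency uses Arkhipov's twisting functors [AS], in the spirit of Joseph's Weyl group action [Jo], together with a symmetric form of Mirsky's theorem [Mi]. Necessity uses a positivity argument and leading terms. Leading-term arguments with increasing subsequences are familiar from invariant theory [BR]. Protsak [Pr] used decompositions of a weight into decreasing subsequences to compute minimal polynomials, which govern the degree-one part of our problem.

Besides Duflo's theorem and basic facts on category $\mathcal O$ [Hu], we use the following results.

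* (Dixmier [Di].) Every simple $\mathfrak k$-module has a central character.
* (Kostant [Ko].) For a finite-dimensional module $E$, the space $(E\otimes U(\mathfrak k))^{\mathfrak k}$ is finitely generated over the centre of $U(\mathfrak k)$.
* (Shapovalov [Sh].) Consider the Verma module of $\mathfrak g$ with highest weight $\lambda-\rho_{\mathfrak g}$. In a fixed PBW basis, the determinant of its contravariant form in weight $\lambda-\rho_{\mathfrak g}-\gamma$ is a nonzero constant times
$$
\prod_{\beta>0}\prod_{r\ge1}\big(\langle\lambda,\beta^\vee\rangle-r\big)^{\mathsf P(\gamma-r\beta)},\tag{2}
$$
where $\mathsf P$ is Kostant's partition function.

## 2. Reduction to highest weight modules

Let $\mathfrak u$ and $\mathfrak u^-$ be the abelian subalgebras spanned by the $\partial_i$ and by the $J_i$, and let $\mathfrak p=\mathfrak k\oplus\mathbb CD\oplus\mathfrak u$. For a $\mathfrak k$-module $N$, let $D$ act by $b$ and $\mathfrak u$ by zero, and form the generalized Verma module $I_b(N)=U(\mathfrak g)\otimes_{U(\mathfrak p)}N$. There is a $\mathfrak g$-homomorphism
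$$
\varphi:I_b(N)\to\widehat N_b,\qquad J^\alpha\otimes y\mapsto J^\alpha(1\otimes y).
$$
Identifying $J^\alpha\otimes y$ with $x^\alpha\otimes y$, we obtain $\mathfrak k$-endomorphisms $\varphi_j$ of $\mathcal A_j\otimes N$, as in [XZ].

By (1), $\varphi_j$ is the action of an element $\Phi_j(b)\in\operatorname{End}(\mathcal A_j)\otimes U(\mathfrak k)$ that does not depend on $N$. This element is a polynomial in $b$ with leading term $b^j\cdot 1$. Taking $N=U(\mathfrak k)$ shows that it is $\mathfrak k$-invariant.

Fix $b$. For $d\in\{1,2,\dots,\infty\}$, call $N$ **$d$-good** if $\varphi_j$ is bijective for every integer $j$ with $1\le j\le d$.

**Lemma 2.** *Suppose $N$ has a central character.*

1. *The map $\varphi_j$ is injective if and only if it is surjective.*
2. *If $N$ is $d$-good and $\operatorname{Ann}N\subseteq\operatorname{Ann}N'$, then $N'$ is $d$-good.*
3. *If $N$ is simple, then $\operatorname{im}\varphi$ is the unique irreducible submodule of $\widehat N_b$. Each of $\widehat N_b$ and $I_b(N)$ is irreducible if and only if $N$ is $\infty$-good.*

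*Proof.* By Kostant's theorem, the algebra $(\operatorname{End}\mathcal A_j\otimes U(\mathfrak k))^{\mathfrak k}$ has finite-dimensional image in $\operatorname{End}(\mathcal A_j\otimes N)$. So $\varphi_j$ has a minimal polynomial $f$. Injectivity and surjectivity are both equivalent to $f(0)\ne0$, which proves part 1.

The matrix $f(\Phi_j(b))$ has entries in $\operatorname{Ann}N$, so it also acts as zero on $\mathcal A_j\otimes N'$. This proves part 2.

Applying the $\partial_i$ shows that a nonzero submodule of $\widehat N_b$ meets $1\otimes N$. If $N$ is simple, the submodule therefore contains $1\otimes N$, and hence $\operatorname{im}\varphi$. Thus $\widehat N_b$ is irreducible exactly when $\varphi$ is surjective, and $I_b(N)$ is irreducible exactly when $\varphi$ is injective. Now use part 1. ∎

Theorem 1 therefore follows from two statements, which also fix the meaning of $\Gamma$ in each case.

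> **(A)** Let $2t\notin\mathbb N$, $1\le d\le\infty$ and $\Gamma=\{t-j: j\in\mathbb N,\ j\le d\}$. Then $L(\nu)$ is $d$-good if and only if $\ell(\Gamma)=k$.
>
> **(B)** Let $2t\in\mathbb N$, $d=\infty$ and $\Gamma=t+\mathbb Z$. Then $L(\nu)$ is $d$-good if and only if $\ell(\Gamma)=k$ and $k\equiv\epsilon\pmod2$.

In case (A) we have $\Gamma\cap(-\Gamma)=\emptyset$. In case (B) we have $\Gamma=-\Gamma$.

## 3. A linear criterion

Let $\mathbb V$ be the vector space with basis $v_a$, $a\in\mathbb C$, and write $v_a^\pm=v_a\pm v_{-a}$. Identify the complexified Grothendieck group $K$ of category $\mathcal O$ for $\mathfrak k$ with $\mathbb V^{\otimes m}$ by
$$
[\Delta(\nu)]=v_\nu:=v_{\nu_1}\otimes\dots\otimes v_{\nu_m}.
$$
Let $W$ be the group of *all* signed permutations of $m$ coordinates, also when $n$ is even. It acts on $K$ by $\sigma v_\nu=v_{\sigma\nu}$.

Define $G_a\in\operatorname{End}\mathbb V$ by
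$$
G_av_x=\delta_{x,a}\,v_t+\delta_{x,-a}\,v_{-t},
$$
and let $G_a$ act on $K$ by the Leibniz rule. For $j\ge1$ put
$$
B_j=G_{t-j}+\epsilon\,\delta_{j,2t}\,\mathrm{id}_K .
$$
All these operators commute with $W$.

**Proposition 3.** *A module $N\in\mathcal O$ is $d$-good if and only if $B_j[N]=0$ for $1\le j\le d$. Composition factors of a $d$-good module in $\mathcal O$ are $d$-good.*

*Proof.* Let $\Pi^N_{j,\mu}$ be the determinant of $\varphi_j$ on the finite-dimensional weight space $(\mathcal A_j\otimes N)_\mu$. It is a monic polynomial in $b$, and it is multiplicative in short exact sequences of modules $N$. This proves the second assertion. It also shows that
$$
\operatorname{Jan}(N)=\sum_{j,\mu}\operatorname{ord}_b\big(\Pi^N_{j,\mu}\big)\,u^jz^\mu
$$
is additive in $N$. Here $\operatorname{ord}_b$ is the order of vanishing at our fixed $b$. We claim that
$$
\operatorname{Jan}(N)=\Big(\sum_{i\ge0}u^i\operatorname{ch}\mathcal A_i\Big)\sum_{j\ge1}u^j\operatorname{ch}\big(B_j[N]\big).\tag{3}
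$$
The first assertion follows from (3), since the first factor has constant term $1$ and $\operatorname{ch}$ is injective on $K$.

By additivity, it suffices to prove (3) for $N=\Delta(\nu)$. Add $D$ to the Cartan subalgebra of $\mathfrak k$, and add to the coordinate weights $e_1,\dots,e_m$ a weight $e_0$ with $e_0(D)=-1$. The roots of $\mathfrak u$ are $e_0\pm e_i$, together with $e_0$ if $n$ is odd. The module $I_b(N)$ is the Verma module of $\mathfrak g$ with $\lambda=(t,\nu)$.

Let $\tau$ be the anti-involution defining the contravariant form. It maps $\mathfrak u^-$ onto $\mathfrak u$. Take $y\in N$, and take $X\in U(\mathfrak u^-)$ and $y'\in I_b(N)$, both of degree $j$. Since $\varphi$ is the identity in degree zero,
$$
(Xy,y')=(y,\tau(X)y')=\big(y,\tau(X)\varphi(y')\big).
$$
On $\widehat N_b$, the element $\tau(X)$ is a constant-coefficient differential operator independent of $b$. So each Gram determinant is the corresponding $\Pi^N_{j,\mu}$ times a factor independent of $b$.

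For generic $\nu$, formula (2) now identifies $\Pi^N_{j,\mu}$ with the product of the factors in (2) belonging to roots of $\mathfrak u$, normalized to be monic in $b$. For fixed $j$ and $\nu-\mu$, both sides are polynomial in $\nu$. The identity therefore holds for all $\nu$.

Consequently $\operatorname{Jan}(N)$ is the sum of the characters of the Verma modules with parameters $s_\beta\lambda$, over the roots $\beta$ of $\mathfrak u$ with $\langle\lambda,\beta^\vee\rangle\in\mathbb Z_{>0}$. In these characters $u$ records the eigenvalue of $D-b$. Write $s_\beta\lambda=(t-j,\nu')$. There are three possibilities:

* $\beta=e_0-e_i$: the coordinate $\nu_i=t-j$ is replaced by $t$.
* $\beta=e_0+e_i$: the coordinate $\nu_i=-(t-j)$ is replaced by $-t$.
* $\beta=e_0$, with $n$ odd: $j=2t$ and $\nu'=\nu$.

In each case $j=\langle\lambda,\beta^\vee\rangle$, and the character is $u^j\big(\sum_i u^i\operatorname{ch}\mathcal A_i\big)\operatorname{ch}\Delta(\nu')$. Summing gives (3). ∎

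## 4. Words

We identify weights with their words. Write $\bar i=n+1-i$, so that $w_{\bar i}=-w_i$. A set $A$ of positions is *isotropic* if $A\cap\bar A=\emptyset$.

Write $w'\prec w$ if the first nonzero entry of $w-w'$ is a positive real number. Every nonzero sum of positive roots has a positive first nonzero coordinate. Hence
$$
[L(\nu)]\in v_\nu+\operatorname{span}\{v_{\nu'}:\nu'\in W\nu,\ \nu'\prec\nu\}.\tag{4}
$$
The inverse change of basis is unitriangular in the same sense.

**Lemma 4.** *Let $w$ be weakly increasing on an isotropic set $A$. Let $w'\ne w$ be obtained by permuting the entries on $A$ and, correspondingly, on $\bar A$. Then $w'\succ w$. If instead $w$ is weakly decreasing on $A$, then $w'\prec w$.*

*Proof.* Let $A'\subseteq A$ be the set of positions where the words differ, and put $i=\min A'$ and $j=\max A'$. The entries of $w'$ on $A'$ are a rearrangement of those of $w$. In the increasing case this forces $w'_i>w_i$ and $w'_j<w_j$, so $w'_{\bar j}>w_{\bar j}$. The first position where the words differ is $i$ or $\bar j$, so $w'\succ w$. In the decreasing case all inequalities are reversed. ∎

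Let $P=\{i:w_i\in\Gamma\}$. Order $P$ by declaring $i\lhd j$ when $i<j$ and $w_i\le w_j$. Chains are weakly increasing subsequences, and antichains are strictly decreasing subsequences.

**Lemma 5.** *Suppose $\ell(\Gamma)=k$. Then $P$ is a disjoint union of $k$ antichains, each containing exactly one entry $t$. In case (B), if also $k\equiv\epsilon\pmod 2$, the antichains can be chosen as $C_r$, for $r=-\frac{k-1}2,-\frac{k-3}2,\dots,\frac{k-1}2$, with $\bar C_r=C_{-r}$.*

*Proof.* If $k=0$, then $P$ is empty. Otherwise let $h(i)\in\{1,\dots,k\}$ be the largest length of a chain ending at $i$. The level sets of $h$ are $k$ antichains. The $k$ entries $t$ form a chain, so in any partition into $k$ antichains each part contains exactly one of them.

In case (B), the map $i\mapsto\bar i$ reverses the order on $P$. Put $g(i)=\frac12(h(i)-h(\bar i))$. Then
$$
g(\bar i)=-g(i),\qquad |g(i)|\le\tfrac{k-1}2,\qquad i\lhd j\ \Rightarrow\ g(j)\ge g(i)+1 .
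$$
Move each value $g(i)\notin\frac{k-1}2+\mathbb Z$ by $\frac12$ away from zero. A value $0$ has to be moved only when $k$ is even. Then $n$ is even and $i\neq\bar i$; move the value down if $i<\bar i$ and up otherwise.

The new function still has the first two properties. If $i\lhd j$, the two new values could coincide only if $g(i)$ moved up and $g(j)$ moved down. That would give $g(i)\ge0\ge g(j)$, which is impossible. So the new level sets are the required antichains. ∎

## 5. Sufficiency

Let $K_d\subseteq K$ be the span of the classes of the $d$-good simple modules. By Proposition 3, it contains the class of every $d$-good module in $\mathcal O$.

**Lemma 6.** *The subspace $K_d$ is $W$-stable.*

*Proof.* Let $L\in\mathcal O$ be simple and $d$-good, with $[L]=\sum c_\mu v_\mu$. Let $\alpha$ be a simple root, $s=s_\alpha$, and $f$ a root vector for $-\alpha$. The vectors killed by a power of $f$ form a submodule, so $f$ acts on $L$ either locally nilpotently or injectively.

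In the first case $\operatorname{ch}L$ is $s$-invariant. Multiplying by the Weyl denominator gives $s[L]=-[L]$.

In the second case, form the Ore localization $L[f^{-1}]$. Let $L'$ be the twist of $L[f^{-1}]/L$ by an inner automorphism inducing $s$. For $X\in U(\mathfrak k)$ we have the finite sum
$$
Xf^{-1}=\sum_{i\ge0}f^{-i-1}(\operatorname{ad}f)^i(X).
$$
Hence $\operatorname{Ann}L$ kills $L[f^{-1}]$. Two-sided ideals are stable under inner automorphisms, so $\operatorname{Ann}L$ also kills $L'$. Thus $L'$ has a central character, and it is $d$-good by Lemma 2.

Multiplication by $f^j$ identifies $f^{-j}L/f^{-j+1}L$ with $L/fL$. Therefore
$$
\operatorname{ch}\big(L[f^{-1}]/L\big)=\sum_\mu c_\mu z^{\mu-\rho}\prod_{\beta>0,\ \beta\ne\alpha}(1-z^{-\beta})^{-1}\sum_{j\ge1}z^{j\alpha}.
$$
The product over $\beta$ is $s$-invariant and $s\rho=\rho-\alpha$. Applying $s$ gives $\operatorname{ch}L'=\sum c_\mu\operatorname{ch}\Delta(s\mu)$.

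In particular $L'$ has finite-dimensional weight spaces, and every nonzero subquotient has a highest weight vector. The central character confines these highest weights to a finite set. So $L'$ has finite length and lies in $\mathcal O$. Hence $s[L]=[L']\in K_d$.

For even $n$ we also need the sign change $\sigma$ of the last coordinate. It comes from a diagram automorphism, so $\sigma[L(\mu)]=[L(\sigma\mu)]$. Since $\sigma$ commutes with every $B_j$, it preserves $d$-goodness by Proposition 3. ∎

**Proof of sufficiency in (A) and (B).** Take the antichains of Lemma 5. In case (A) call all of them *columns*. In case (B) the columns are the $C_r$ with $r>0$, and for odd $n$ there is also the central antichain $C_0=\bar C_0$.

The columns and their mirror images are pairwise disjoint. Every column contains an entry $t$. In case (B) every column also contains an entry $-t$, because its mirror image contains $t$.

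Let $H\subseteq W$ be the product of the symmetric groups of the columns and, when $C_0$ is present, the group of signed permutations supported on $C_0$. Put
$$
c=\sum_{\sigma\in H}\det(\sigma)\,v_{\sigma\nu}.
$$
For $\sigma\ne1$ we have $\sigma\nu\prec\nu$. Indeed, the factors of $H$ act on disjoint sets of positions. Lemma 4 applies to each column, and on $C_0$ any nontrivial rearrangement of a strictly decreasing sequence is lexicographically smaller.

By (4), $[L(\nu)]$ therefore occurs in $c$ with coefficient $1$. It suffices to show that $c\in K_d$.

For a sequence $\mathbf a=(a_1>\dots>a_r)$ write
$$
\omega(\mathbf a)=v_{a_1}\wedge\dots\wedge v_{a_r},\qquad \omega^-(\mathbf a)=v^-_{a_1}\wedge\dots\wedge v^-_{a_r},
$$
where $\wedge$ denotes the alternating sum of tensors. Some element of $W$ carries $c$ to
$$
c'=\omega(\mathbf a^1)\otimes\dots\otimes\omega(\mathbf a^s)\otimes v_{y_1}\otimes\dots\otimes v_{y_l}\otimes\omega^-(\mathbf a^0).
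$$
Here $\mathbf a^1,\dots,\mathbf a^s$ list the entries of the columns, and $\pm y_i\notin\Gamma$. The sequence $\mathbf a^0$ lists the positive entries of $C_0$; the last factor is omitted if $C_0$ is absent or has no positive entry.

By Weyl's character formula, $c'$ is the class of a parabolic Verma module of $\mathfrak k$. Its Levi subalgebra has one general linear factor for each column and each $y_i$, and an odd orthogonal factor for $\mathbf a^0$.

We check that $B_jc'=0$ for $1\le j\le d$. Put $a=t-j$, so $a\in\Gamma$ and $a\ne t$.

* We have $G_av_{y_i}=0$.
* We have $G_a\omega(\mathbf a^i)=0$ for $i\geq1$. Replacing $v_a$ by $v_t$ creates a repeated factor. In case (A) there is no factor $v_{-a}$, and in case (B) replacing it by $v_{-t}$ creates a repeated factor.

This settles case (A), where $j\ne2t$, and case (B) for even $n$.

In case (B) with $n$ odd, use $G_av_x^-=(\delta_{x,a}-\delta_{x,-a})v_t^-$. If $t=0$, this is zero and $j\ne 2t$. If $t>0$, then $t$ occurs in $\mathbf a^0$. So $G_a$ kills $\omega^-(\mathbf a^0)$ for $a\ne-t$, while $G_{-t}$ multiplies it by $-1$. This cancels the term $\epsilon\,\delta_{j,2t}$.

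By Proposition 3 the parabolic Verma module is $d$-good, so $c'\in K_d$. By Lemma 6, $c\in K_d$. ∎

## 6. Necessity

### 6.1. Widths

Regard a function $\xi:\mathbb C\to\mathbb C$ as the linear form $v_a\mapsto\xi(a)$ on $\mathbb V$. Let $\delta_a$ be the indicator function of $a$. For $c\in K$, let $o_\xi(c)$ be the largest $j\le m$ such that
$$
(\xi^{\otimes j}\otimes\mathrm{id})(\sigma c)\ne0\quad\text{for some }\sigma\in W,
$$
and put $o_\xi(0)=0$. The condition $o_\xi(c)\le p$ is linear in $c$. For fixed $c$, it is a system of homogeneous polynomial equations in finitely many values of $\xi$.

If $g\in\operatorname{End}\mathbb V$ is injective and commutes with $v_a\mapsto v_{-a}$, the definition gives
$$
o_\xi(g^{\otimes m}c)=o_{\xi\circ g}(c).\tag{5}
$$
Now let $G$ be a linear combination of operators $G_a$ with $a\ne\pm t$. Then $G^2=0$ on $\mathbb V$, so $(1+G)^{\otimes m}$ is the exponential of the action of $G$ on $K$. By (5),
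$$
Gc=0\quad\Longrightarrow\quad o_{\xi+\xi\circ G}(c)=o_\xi(c).\tag{6}
$$

For $\Lambda=\mathbb Z$ or $\frac12+\mathbb Z$, let $\operatorname{wd}^+_\Lambda(c)$ be the maximum of $o_\xi(c)$ over the even functions $\xi$ supported on $\Lambda$. Define $\operatorname{wd}^-_\Lambda(c)$ in the same way with odd functions.

The next lemma is needed for $t=0$. It holds for classes of modules, but not for arbitrary elements of $K$.

**Lemma 7.** *For every $N\in\mathcal O$ we have $\operatorname{wd}^-_\Lambda[N]\le\operatorname{wd}^+_\Lambda[N]+\epsilon$.*

*Proof.* Tensoring with a finite-dimensional module $E$ acts on $K$ by $v_\nu\mapsto\sum_\gamma\dim E_\gamma\,v_{\nu+\gamma}$.

*Step 1: reduction to $\Lambda=\frac12+\mathbb Z$.* The spin module, of dimension $2^m$, acts as $T^{\otimes m}$, where $Tv_a=v_{a+1/2}+v_{a-1/2}$. The map $\xi\mapsto\xi\circ T$ sends the even functions on $\frac12+\mathbb Z$ onto the even functions on $\mathbb Z$, as one sees by solving recursively. The same holds for odd functions. By (5),
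$$
\operatorname{wd}^\pm_{1/2+\mathbb Z}(T^{\otimes m}[N])=\operatorname{wd}^\pm_{\mathbb Z}[N].
$$
So we may assume $\Lambda=\frac12+\mathbb Z$. Put $p=\operatorname{wd}_\Lambda^+[N]$ and $q=\operatorname{wd}_\Lambda^-[N]$. We may assume $q\ge1$.

*Step 2: concentrating the odd width at $\pm\frac12$.* Let $Yv_a=v_{a+1}+v_{a-1}$, and let $Y_i$ denote $Y$ acting in the $i$-th tensor factor. The symmetric polynomials in $Y_1,\dots,Y_m$ are spanned by the operators $f(Y)^{\otimes m}$ with $f$ a nonzero polynomial.

They are also spanned by the operators $E\otimes-$ with $E$ a tensor product of exterior powers of $\mathbb C^n$. Indeed, $\sum_ju^j\bigwedge^j\mathbb C^n$ acts as $(1+u)^\epsilon\prod_i(1+uY_i+u^2)$. The coefficients of this polynomial generate the same algebra as the elementary symmetric polynomials.

Each $f(Y)$ is injective, and composition with it preserves the even functions on $\Lambda$. By (5) and linearity, $\operatorname{wd}^+_\Lambda[E\otimes N]\le p$ for all these $E$.

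Put $\xi^-=\delta_{1/2}-\delta_{-1/2}$. Every finitely supported odd function on $\Lambda$ has the form $\xi^-\circ f(Y)$, by induction on the largest point of its support. Hence $o_{\xi^-}(f(Y)^{\otimes m}[N])=q$ for some $f$. By linearity, $o_{\xi^-}[E\otimes N]\ge q$ for one of the modules $E$.

Expand $[E\otimes N]$ in tensor monomials, using the basis of $\mathbb V$ in which $v_{\pm1/2}$ are replaced by $v^\pm_{1/2}$. Every monomial that occurs has at most $p$ factors $v^+_{1/2}$, and some monomial has at least $q$ factors $v^-_{1/2}$. The latter lies in the span of the $v_\mu$ with $\mu$ in a single $W$-orbit $\Omega$. Let $\operatorname{pr}$ be the projection of $\mathcal O$ onto the generalized central characters belonging to $\Omega$, and put $c'=[\operatorname{pr}(E\otimes N)]$.

*Step 3: positivity.* Consider the exact functor $\Theta=\operatorname{pr}(\mathbb C^n\otimes-)$. Comparing sums of squares shows that $\mu\pm e_i\in W\mu$ exactly when $\mu_i=\mp\frac12$. The zero weight of $\mathbb C^n$ has multiplicity $\epsilon$. So on a monomial belonging to $\Omega$ with $h^\pm$ factors $v^\pm_{1/2}$, the functor $\Theta$ acts by the scalar $h^+-h^-+\epsilon$.

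The number $h=h^++h^-$ depends only on $\Omega$. The extreme eigenvalues occurring in $c'$ therefore satisfy
$$
\theta_{\max}\le2p-h+\epsilon,\qquad\theta_{\min}\le h-2q+\epsilon .
$$
Suppose $q>p+\epsilon$. Then $\theta_{\max}+\theta_{\min}<0$. So $\theta_{\min}$ is negative and has strictly larger absolute value than every other eigenvalue occurring in $c'$. Hence $\theta_{\min}^{-j}\Theta^jc'$ tends to a nonzero limit as $j\to\infty$.

But $\Theta^jc'$ is the class of a module. In the basis of simple modules, the coordinates of $\theta_{\min}^{-j}\Theta^jc'$ are thus nonnegative for even $j$ and nonpositive for odd $j$. The limit must be zero, a contradiction. ∎

**Lemma 8.** *Let $L(\nu)$ be $d$-good and put $c=[L(\nu)]$. In case (A), $o_\xi(c)\le k$ for every $\xi$ supported on $\Gamma$. In case (B), $k\equiv\epsilon\pmod 2$ and*
$$
\operatorname{wd}^+_\Gamma(c)\le\frac{k-\epsilon}2,\qquad\operatorname{wd}^-_\Gamma(c)\le\frac{k+\epsilon}2 .
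$$

*Proof. Case (A).* Every weight in $W\nu$ has at most $k$ coordinates equal to $t$, so $o_{\delta_t}(c)\le k$. For $a\in\Gamma\setminus\{t\}$, Proposition 3 gives $G_ac=0$, and we have $\delta_t\circ G_a=\delta_a$.

By (6), $o_\xi(c)\le k$ for all finitely supported $\xi$ on $\Gamma$ with $\xi(t)=1$. The inequality is a homogeneous polynomial condition on finitely many values of $\xi$. It therefore holds for all $\xi$ supported on $\Gamma$.

*Case (B), $t>0$.* Proposition 3 gives $G_{-t}c=-\epsilon c$, and $G_ac=0$ for $a\in\Gamma$ with $a<t$ and $a\ne-t$. For $a>t$ we have $G_a=[G_{-t},G_{-a}]$, so again $G_ac=0$. Moreover $G_tc=kc$, since every weight in $W\nu$ has exactly $k$ coordinates in $\{t,-t\}$.

Replace $v_{\pm t}$ by $v_t^\pm$ in the basis of $\mathbb V$. The operator $\frac12(G_t\pm G_{-t})$ counts the factors $v_t^\pm$ in a monomial. So every monomial of $c$ has exactly $(k\mp\epsilon)/2$ factors $v_t^\pm$. This gives the parity condition, and it gives $o_{\delta_t\pm\delta_{-t}}(c)\le(k\mp\epsilon)/2$.

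Since $(\delta_t\pm\delta_{-t})\circ G_a=\delta_a\pm\delta_{-a}$, the argument of case (A) extends these bounds to all even, respectively odd, functions on $\Gamma$.

*Case (B), $t=0$.* If $\nu$ has $p$ zero coordinates, then $k=2p+\epsilon$ and $o_{\delta_0}(c)\le p$. For negative integers $a$ we have $G_ac=0$ and $\delta_0\circ G_a=\delta_a+\delta_{-a}$. As before, $\operatorname{wd}^+_\Gamma(c)\le p$. Lemma 7 then gives $\operatorname{wd}^-_\Gamma(c)\le p+\epsilon$. ∎

### 6.2. Proof of necessity in (A) and (B)

Let $L(\nu)$ be $d$-good, and write $c=[L(\nu)]=\sum c(w')v_{w'}$. The parity condition in (B) is part of Lemma 8, and $\ell(\Gamma)\ge k$ always holds. It remains to show that no chain in $P$ has more than $k$ elements.

For an isotropic set $A\subseteq P$, define a polynomial in commuting variables $v_a$, $a\in\Gamma$, by
$$
f_A=\sum_{w'}c(w')\prod_{i\in A}v_{w'_i}.
$$
The sum runs over the words $w'\in Ww$ that agree with $w$ outside $A\cup\bar A$ and have entries in $\Gamma$ on $A$.

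For $\xi$ supported on $\Gamma$, the value $f_A(\xi)$ is a coordinate of $(\xi^{\otimes|A|}\otimes\mathrm{id})(\sigma c)$ for a suitable $\sigma\in W$. Expanding multilinearly gives, for all $\xi,\zeta$ supported on $\Gamma$,
$$
\deg_s f_A(\zeta+s\xi)\le o_\xi(c).\tag{7}
$$

If $A$ is an isotropic *chain*, then $f_A\ne0$. Indeed, by Lemma 4 and (4), only $w'=w$ contributes to the monomial $\prod_{i\in A}v_{w_i}$, so its coefficient is $1$.

**Case (A).** Every chain $A$ is isotropic. Choose $\xi$ with $f_A(\xi)\neq0$. Since $f_A$ is homogeneous of degree $|A|$, inequality (7) and Lemma 8 give $|A|\le k$.

**Case (B).** Suppose $Q$ is a chain with $|Q|>k$. We first put $Q$ in a convenient form.

If $Q$ contains the middle position, then $n$ and $k$ are odd, and one side of the middle carries at least $(k+1)/2$ elements of $Q$. These elements and their mirror images form a chain of length greater than $k$. So we may assume that $Q$ avoids the middle position.

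If $Q$ is isotropic, put $R=\emptyset$ and $S=Q$. Otherwise let $i<\bar i$ be the innermost mirror pair in $Q$. Let $S$ be the part of $Q$ strictly between $i$ and $\bar i$. Let $R$ be a largest one of the two sets $Q\cap[1,i]$ and $\overline{Q\cap[\bar i,n]}$, both of which are chains ending at $i$.

In both situations $S$ is an isotropic chain, $A=R\cup S$ is isotropic, and
$$
2|R|+|S|>k.\tag{8}
$$

If $R\neq\emptyset$, then $w_i\le0$ and $w_i\le w_j\le-w_i$ for all $j\in S\cup\bar S$. So $R$ consists of the first $|R|$ positions of $A\cup\bar A$, and it carries the $|R|$ smallest entries on $A\cup\bar A$ in weakly increasing order. A word $w'$ contributing to $f_A$ rearranges the entries on $A\cup\bar A$ and satisfies $w'\preceq w$. It must therefore agree with $w$ on $R$. Hence
$$
f_A=\Big(\prod_{j\in R}v_{w_j}\Big)f_S,\qquad f_S\ne0 .
$$

Rewrite these polynomials in the variables $v_a^+$ ($a\ge0$) and $v_a^-$ ($a>0$). Let $\deg^+$ and $\deg^-$ be the total degrees in the two groups of variables. Both degrees are additive on products. By (7) and Lemma 8,
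$$
\deg^+f_A\le\frac{k-\epsilon}2,\qquad \deg^-f_A\le\frac{k+\epsilon}2 .
$$

Suppose no entry on $R$ is zero. Then each factor $v_{w_j}$ has $\deg^+=\deg^-=1$, and $\deg^+f_S+\deg^-f_S\ge|S|$. So
$$
k\ge\deg^+f_A+\deg^-f_A\ge2|R|+|S|,
$$
which contradicts (8).

Suppose instead that some entry on $R$ is zero. Then $w_i=0$, all entries on $S$ are zero, and $f_S=v_0^{|S|}$. So $\deg^+f_A=|R|+|S|$. This gives $k\ge2|R|+2|S|$, which again contradicts (8).

This proves (A) and (B), and with them Theorem 1. ∎

## 7. Examples

**Finite-dimensional fibres.** Let $M$ have highest weight $\mu$, and put $\nu=\mu+\rho$ and $\Lambda=\nu_1+\mathbb Z$. Theorem 1 recovers the known answer. The module $\widehat M_b$ is reducible exactly in the following cases:

* $n$ is even, $t\in\Lambda$, $t>-\nu_1$, and $t\ne-|\nu_i|$ for all $i$;
* $n$ is odd, $t\in\Lambda$, $t>-\nu_1$, and $t\notin\{0,\pm\nu_1,\dots,\pm\nu_m\}$;
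* $n$ is odd, $t\in\frac12+\Lambda$, and $t>0$.

For $\mu=0$ the reducible values are $b\in(-\mathbb N)\cup(\frac n2-1-\mathbb N)$. So the assertion in [XZ] that this module is irreducible for all $b\notin-\mathbb N$ needs correcting. One can see this directly: (1) gives $\sum_iJ_i^2(1)=b(2b+2-n)\eta$, so $\varphi_2$ is singular at $b=\frac n2-1$.

**The minimal representation.** Let $n\ge5$ and $\nu=(1,\frac n2-2,\frac n2-3,\dots,\frac n2-m)$, so that $L(\nu)$ is the scalar singleton. For every simple $M$ with this annihilator, $\widehat M_b$ is reducible exactly when
$$
b\in\big(\tfrac n2-2-\mathbb N\big)\cup(1-\mathbb N).
$$
For instance, if $n$ is even and $t=1$, then $k=\ell(\mathbb Z)=2$, and the module is irreducible.

**An isolated irreducible value.** Let $n=4$, so $\mathfrak k=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Take $M=\mathbb C^r\boxtimes M_0$, where $\mathbb C^r$ is the simple $r$-dimensional module and $M_0$ is any simple $\mathfrak{sl}_2$-module with singular central character. Then $w=(\frac r2,-\frac r2,\frac r2,-\frac r2)$. The module $\widehat M_b$ is reducible exactly when $t\in-\frac r2+\mathbb Z_{>0}$ and $t\ne\frac r2$. For even $n$, such a gap at a positive value of $t$ never occurs with a finite-dimensional fibre.

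## References

[AS] H. H. Andersen, C. Stroppel, Twisting functors on $\mathcal O$, *Represent. Theory* 7 (2003).

[BR] J. Baik, E. Rains, Algebraic aspects of increasing subsequences, *Duke Math. J.* 109 (2001).

[BW] H. Bao, W. Wang, A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs, *Astérisque* 402 (2018).

[BX] Z. Bai, W. Xiao, Irreducibility of generalized Verma modules for Hermitian symmetric pairs, *J. Pure Appl. Algebra* 225 (2021).

[Di] J. Dixmier, *Enveloping Algebras*, AMS, 1996.

[Du] M. Duflo, Sur la classification des idéaux primitifs dans l'algèbre enveloppante d'une algèbre de Lie semi-simple, *Ann. of Math.* 105 (1977).

[ES] M. Ehrig, C. Stroppel, Nazarov–Wenzl algebras, coideal subalgebras and categorified skew Howe duality, *Adv. Math.* 331 (2018).

[GK] M. Gorelik, V. Kac, On simplicity of vacuum modules, *Adv. Math.* 211 (2007).

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.

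[Ja] J. C. Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, *Math. Ann.* 226 (1977).

[Jo] A. Joseph, $W$-module structure in the primitive spectrum of the enveloping algebra of a semisimple Lie algebra, *Lecture Notes in Math.* 728 (1979).

[KM] O. Khomenko, V. Mazorchuk, Structure of modules induced from simple modules with minimal annihilator, *Canad. J. Math.* 56 (2004).

[Ko] B. Kostant, Lie group representations on polynomial rings, *Amer. J. Math.* 85 (1963).

[Mc] E. McDowell, On modules induced from Whittaker modules, *J. Algebra* 96 (1985).

[Mi] L. Mirsky, A dual of Dilworth's decomposition theorem, *Amer. Math. Monthly* 78 (1971).

[MS] V. Mazorchuk, C. Stroppel, Categorification of (induced) cell modules and the rough structure of generalized Verma modules, *Adv. Math.* 219 (2008); arXiv:math/0702811.

[Pr] V. Protsak, Minimal polynomials of simple highest weight modules over classical Lie algebras, arXiv:1311.3992.

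[PTY] J. Penedones, E. Trevisani, M. Yamazaki, Recursion relations for conformal blocks, *JHEP* 09 (2016) 070.

[Sh] N. N. Shapovalov, On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra, *Funct. Anal. Appl.* 6 (1972).

[XiZ] W. Xiao, A. Zhang, Jantzen coefficients and simplicity of generalized Verma modules, arXiv:2004.08755.

[XZ] X. Xu, Y. Zhao, Generalized conformal representations of orthogonal Lie algebras, arXiv:1105.1254.
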